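\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}

\newcommand\Ro{R^{\circ}}
\newcommand\Go{\mathcal{G}^{\circ}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Met{\operatorname{Met}}
\newcommand\vol{\operatorname{vol}}

\title{A short proof of the acyclic decomposition of directed ribbon graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S. Barazer proved that a directed ribbon graph with ordered vertices has a unique acyclic decomposition into graphs with one vertex. We give an elementary proof, valid in every genus and for all vertex degrees. Any such decomposition can be completed, by adding parallel curves, to one explicit family of level curves, and this forces uniqueness. The argument uses no foliations, quadratic differentials, cohomology or symplectic form. We also give a direct proof of the recursion for the volumes of moduli spaces of four-valent directed graphs, and we treat even vertices of non-dirigible graphs.
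\end{abstract}

\tableofcontents

\section{Introduction:}
A ribbon graph is \emph{directed} if its boundary components carry signs and the two sides of each edge have opposite signs. Such graphs are dual to bipartite maps, and they describe the singular horizontal leaves of periodic Abelian differentials. In \cite{Bar21}, S. Barazer showed that they can be cut canonically into graphs with a single vertex, called \emph{minimal} graphs. He deduced a recursion for the volumes of their moduli spaces, and later a Cut-and-Join equation \cite{Bar25}. The purpose of this paper is to prove his decomposition theorem directly from the definitions.

\paragraph{Vertex surgery and acyclic decomposition:}
A multi-curve $\Gamma$ on a directed ribbon graph $\Ro$ is \emph{admissible} if cutting along it splits no vertex. The components of the cut graph $\Ro_\Gamma$ are then directed. They are the vertices of a \emph{directed stable graph} $\Go$, which has one directed edge for each curve. Precise definitions are in Section \ref{section_curves}. The main theorem of \cite{Bar21} consists of the two following statements.

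\begin{thm}[{\cite[Theorem 2]{Bar21}}]
\label{thm_vertex}
Let $v$ be a vertex of a directed ribbon graph $\Ro$ having at least two vertices. Exactly one admissible primitive multi-curve $\Gamma_v^+$ has the following properties:
\begin{itemize}
\item The component $c_v$ of the cut graph that contains $v$ has no other vertex.
\item Every curve of $\Gamma_v^+$ bounds $c_v$.
\item Every boundary of $c_v$ created by the cut is negative.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 3]{Bar21}}]
\label{thm_decomp}
Fix an enumeration of the vertices of a directed ribbon graph $\Ro$. Exactly one admissible primitive multi-curve $\Gamma$ has the following properties:
\begin{enumerate}
\item Each component of $\Ro_\Gamma$ is minimal.
\item The graph $\Go$ has no directed cycle.
\item The enumeration increases along the edges of $\Go$.
\end{enumerate}
\end{thm}

The only earlier proof known to us is the original one. It uses quadratic differentials to identify admissible multi-curves with integral tangent vectors to a cell of the moduli space. It then finds $\Gamma_v^+$ in the kernel of the Kontsevich two-form, checks its properties with exact sequences in cohomology, and obtains Theorem \ref{thm_decomp} by induction.

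\paragraph{Heights and level curves:}
We prove both statements at once, as cases of Theorem \ref{thm_height}. Give each vertex $v$ a height $h(v)\in\{0,\dots,N\}$. Draw $h(v)$ strands around each negative corner of $v$ and $N-h(v)$ strands around each positive corner. The strands close up into disjoint curves, and erasing the redundant curves gives the required multi-curve. Conversely, take any solution and add parallel curves until the height changes by exactly one across each curve. The number of strands at a corner is then a difference of heights, so we are back to the same drawing.

The curves themselves are not new. For a single vertex $v$ they are given by an algorithm in \cite[Section 6.2]{Bar21}. For four-valent graphs with ordered vertices they come from the ``traffic rule'' of P. Johnson \cite[Section 4]{Joh13}. He interprets them as level sets of a Morse function and uses them to pass from ribbon graphs to the monodromy graphs of \cite{CJM10}. Describing curves by the number of strands at each corner is the classical method of normal curves. Our contribution is the completion argument for uniqueness, together with the direct check that the level curves have the required properties.

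\paragraph{Recursion for the volumes:}
Let $V_{g,n^+,n^-}(L^+|L^-)$ be the volume of the moduli space of connected four-valent directed metric ribbon graphs of genus $g$, whose labeled positive and negative boundaries have lengths $L^+$ and $L^-$. The lengths are positive and $\sum_iL^+_i=\sum_jL_j^-$. We set $n=n^++n^-$. A volume is zero by convention if one of its arguments is not positive, or if one of the conditions $g\ge0$, $n^\pm\ge1$, $2g-2+n>0$ fails.

\begin{thm}[{\cite[Theorem 4]{Bar21}}]
\label{thm_recursion}
We have $V_{0,2,1}=V_{0,1,2}=1$, and for $2g-2+n\ge2$,
\begin{align*}
(2g-2+n)V_{g,n^+,n^-}(L^+|L^-)
={}&\frac12\sum_{i\ne j}(L_i^++L_j^+)\,V_{g,n^+-1,n^-}(L_i^++L_j^+,L^+_{\{i,j\}^c}|L^-)\\
&+\sum_{i,j}(L_i^+-L_j^-)\,V_{g,n^+,n^--1}(L_i^+-L_j^-,L^+_{\{i\}^c}|L^-_{\{j\}^c})\\
&+\frac12\sum_i\int_0^{L_i^+}x(L_i^+-x)\,V_{g-1,n^++1,n^-}(x,L_i^+-x,L^+_{\{i\}^c}|L^-)\,dx\\
&+\frac12\sum_i\sum_{g_1+g_2=g}\ \sum_{I_1^\pm,I_2^\pm}\ \prod_{l=1}^2x_l\,V_{g_l,\#I_l^++1,\#I_l^-}(x_l,L^+_{I_l^+}|L^-_{I_l^-}).
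\end{align*}
Here $I_1^+\sqcup I_2^+=\{i\}^c$, $I_1^-\sqcup I_2^-=\{1,\dots,n^-\}$ and $x_l=\sum_{j\in I_l^-}L_j^--\sum_{j\in I_l^+}L_j^+$.
\end{thm}

For a four-valent vertex, the surgery of Theorem \ref{thm_vertex} amounts to pulling the vertex apart into two points. This gives Theorem \ref{thm_recursion} by a linear change of variables, without twist flows or Mirzakhani's integration formula.

\paragraph{Plan of the paper:}
\begin{enumerate}
\item Section \ref{section_curves} contains the definitions and two elementary lemmas.
\item Section \ref{section_acyclic} contains the proof of Theorems \ref{thm_vertex} and \ref{thm_decomp}. Nothing after it is needed for them.
\item In Section \ref{section_recursion} we prove Theorem \ref{thm_recursion} and the piecewise polynomiality of the volumes.
\item In Appendix \ref{appendix} we prove the version of Theorem \ref{thm_vertex} for arbitrary ribbon graphs, which is stated without proof in \cite[Appendix B]{Bar21}.
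\end{enumerate}

\section{Ribbon graphs, curves and surgeries:}
\label{section_curves}

\subsection{Background and notations}

\paragraph{Ribbon graphs and directions:}
Let $R$ be a ribbon graph with vertex set $X_0R$. Its oriented surface $M$ is built as follows. For a vertex $v$ of degree $k$, take a $2k$-gon $P_v$ whose sides are alternately \emph{doors} and \emph{corners}. The doors correspond to the half-edges at $v$, in their cyclic order. Glue the two doors of each edge $e$; they become an arc $e^*$ of $M$. The corners make up $\partial M$. As in \cite{Bar21}, vertices of degree one or two are marked points of $M$, other vertices may also be marked, and curves and isotopies avoid the marked points.

A \emph{direction} on $R$ is a choice of sign for each component of $\partial M$ such that every arc $e^*$ has a negative end and a positive end. The signs of the corners then alternate around each $P_v$. We say that $e^*$ runs \emph{upward} from its negative end to its positive end. A graph that admits a direction is \emph{dirigible}.

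\paragraph{Multi-curves:}
A \emph{primitive multi-curve} is a possibly empty family of disjoint simple closed curves in $M$ that are essential and pairwise non-isotopic, taken up to isotopy. A curve is \emph{essential} if it does not bound a disc with at most one marked point and is not parallel to a component of $\partial M$. A family of disjoint curves is a primitive multi-curve exactly when each component of its complement, with the marked points removed, has negative Euler characteristic.

\subsection{Admissible curves}

\paragraph{Systems of curves:}
\begin{Def}
\label{def_system}
Consider finitely many disjoint simple closed curves in the interior of $M$, transverse to the arcs $e^*$ and each meeting at least one arc. The arcs cut the curves into \emph{chords}. The family is a \emph{system} if every chord cuts off from its polygon an unmarked rectangle, bounded by the chord, two door segments and one corner. A primitive multi-curve is \emph{admissible} if it is represented by a system.
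\end{Def}

A system may contain parallel curves and curves parallel to $\partial M$. The chords at a given corner are nested, so \emph{a system is determined up to isotopy by the number of chords at each corner}. The chords cut $P_v$ into unmarked rectangles, stacked at the corners, and one \emph{central polygon}, which contains $v$ and meets each door in one segment (see Figure \ref{figure}).

The components of $M$ cut along a system are its \emph{pieces}. A piece is \emph{empty} if it contains no vertex.

\begin{lem}
\label{lem_pieces}
An empty piece is an unmarked annulus, and each of its door segments joins its two boundaries. Any other piece is the surface of a ribbon graph whose vertices are the vertices of $R$ in that piece, with the same degrees. A system is a primitive multi-curve if and only if it has no empty piece.
\end{lem}

\begin{proof}
A rectangle has two door segments, so the rectangles are glued in chains. A closed chain is an annulus, since $M$ is oriented, and it is a whole piece. Any other chain is a band joining two door segments of central polygons. This proves the first two claims. In a non-empty piece, a vertex of degree $k$ contributes $1-k/2$ to the Euler characteristic, or $-k/2$ if it is marked and removed. These contributions are negative, whereas an annulus has Euler characteristic zero.
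\end{proof}

For an admissible primitive multi-curve $\Gamma$, the \emph{cut graph} $R_\Gamma$ is the union of the ribbon graphs given by Lemma \ref{lem_pieces}.

\begin{rem}[Comparison of definitions]
\label{rem_definitions}
In \cite[Section 5]{Bar21}, following ideas of \cite{ABC+20}, one puts $\Gamma$ in minimal position with the arcs $e^*$, cuts, identifies parallel arcs, and takes the dual graph. The multi-curve is admissible if no vertex is split. Minimal position means that the curves and arcs form no unmarked bigon, and it is unique up to isotopies preserving the arcs (see \cite[Section 1.2 and Lemma 2.9]{FM12}). The surgery therefore depends only on the isotopy class of $\Gamma$.

This agrees with our definitions. The vertices of the dual graph are the regions of the polygons $P_v$ other than unmarked rectangles, and each $P_v$ contains at least one of them. Suppose that each contains exactly one. Leaving this region through a chord, we cross a row of unmarked rectangles and arrive at a corner, so $\Gamma$ is a system. Conversely, a system forms no unmarked bigon and leaves exactly one such region in $P_v$, the central polygon.
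\end{rem}

\paragraph{Directed stable graphs:}
Suppose now that $R$ is directed.

\begin{lem}
\label{lem_sides}
Each curve of a system has a lower side and an upper side, such that the arcs $e^*$, run upward, always cross it from the lower to the upper side. A chord at a negative corner has that corner on its lower side, and a chord at a positive corner has it on its upper side.
\end{lem}

\begin{proof}
Use the second sentence to define the sides of each chord. Both doors met by the chord have an end on its corner, so both cross the chord from the lower to the upper side. Consecutive chords of a curve meet on an arc $e^*$, so their sides agree.
\end{proof}

We declare each curve to be a positive boundary of the piece below it and a negative boundary of the piece above it. Every door segment then runs from a negative to a positive boundary of its piece. Hence the non-empty pieces are directed, and \emph{an empty piece has one negative and one positive boundary}.

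The \emph{directed stable graph} $\Go$ of an admissible primitive multi-curve has the pieces as vertices. Each curve gives an edge, directed from the piece below it to the piece above it.

\section{Acyclic decomposition:}
\label{section_acyclic}

\paragraph{Decomposition along a height function:}
Let $\Ro$ be a directed ribbon graph and let $h:X_0R\to\{0,\dots,N\}$ be any function. In each polygon $P_v$, draw
\begin{equation}
\label{formula_chords}
h(v)\ \text{ chords at each negative corner},\qquad N-h(v)\ \text{ chords at each positive corner}.
\end{equation}
Every door receives $N$ endpoints, so the chords join up to form a system $\Sigma_h$.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \a in {0,90,180,270}{
 \begin{scope}[rotate=\a]
  \draw[dashed] (2,-1.6)--(2,1.6);
  \draw[ultra thick] (1.6,2) arc (180:270:0.4);
  \draw (0.8,2) arc (180:270:1.2);
 \end{scope}}
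\foreach \a in {90,270}{\draw[rotate=\a] (0,2) arc (180:270:2);}
\node at (0,0) {$1$};
\node at (2.05,2.05) {$-$}; \node at (-2.05,-2.05) {$-$};
\node at (-2.05,2.05) {$+$}; \node at (2.05,-2.05) {$+$};
\node at (1.43,1.43) {$0$}; \node at (-1.43,-1.43) {$0$};
\node at (-0.87,0.87) {$2$}; \node at (0.87,-0.87) {$2$};
\node at (-1.43,1.43) {$3$}; \node at (1.43,-1.43) {$3$};
\end{tikzpicture}
\caption{The system $\Sigma_h$ in the polygon of a four-valent vertex, for $N=3$ and $h(v)=1$. Doors are dashed, corners are thick, and each region is labeled by its height.}
\label{figure}
\end{figure}

\begin{thm}
\label{thm_height}
There is a unique admissible primitive multi-curve $\Gamma$ such that $h$ is constant on each component of $\Ro_\Gamma$ and increases strictly along each edge of $\Go$. It consists of the isotopy classes of the essential curves of $\Sigma_h$, each taken once.
\end{thm}

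\begin{proof}[Proof of Theorems \ref{thm_vertex} and \ref{thm_decomp}]
For Theorem \ref{thm_vertex}, let $h$ be $1$ at $v$ and $0$ elsewhere. This function is constant on the components exactly when $v$ is the only vertex of $c_v$. It then increases strictly along the edges exactly when every curve has $c_v$ above it and not below it. These are the last two conditions of Theorem \ref{thm_vertex}.

For Theorem \ref{thm_decomp}, let $h$ be the enumeration. As it is injective, it is constant on the components exactly when they are minimal. Strict increase along the edges is condition 3, and it implies condition 2.
\end{proof}

\paragraph{Proof of Theorem \ref{thm_height}:}
A \emph{grading} of a system assigns to each piece a height in $\{0,\dots,N\}$, in such a way that:
\begin{itemize}
\item for every vertex $v$, the piece containing $v$ has height $h(v)$;
\item for every curve, the piece above it is strictly higher than the piece below it.
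\end{itemize}
By Lemma \ref{lem_pieces}, the multi-curves satisfying the conditions of the theorem are those represented by graded systems without empty pieces.

\begin{proof}[Existence]
The system $\Sigma_h$ cuts each arc $e^*$ into $N+1$ segments. Number them $0,\dots,N$ upward. The two door segments of a rectangle have the same number, and by \eqref{formula_chords} all door segments of the central polygon of $P_v$ have number $h(v)$. So the number is constant on each piece. It increases by one across each curve, and is therefore a grading of $\Sigma_h$.

Suppose that a graded system has an empty piece $A$. This annulus is not a component of $M$, because it contains no vertex, so at least one of its boundaries is a curve of the system. Erase one such curve. Then $A$ becomes a collar of the piece $Q$ on the other side, which differs from $A$ because its height does. Give $Q\cup A$ the height of $Q$.

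The result is again a graded system. Indeed, say that $Q$ was below $A$, the other case being symmetric. The remaining boundary of $A$ is positive. Either it lies in $\partial M$, or the piece above it is higher than $A$ and hence higher than $Q$.

Starting from $\Sigma_h$ and erasing curves in this way, we reach a graded system without empty pieces.
\end{proof}

\begin{proof}[Uniqueness]
Let $\Gamma$ be a graded system without empty pieces. Enlarge it to a system $\Sigma$ as follows.
\begin{itemize}
\item Replace each curve lying between heights $a<b$ by $b-a$ parallel copies.
\item For each negative component of $\partial M$, lying in a piece of height $a$, add $a$ curves parallel to it.
\item For each positive component of $\partial M$, lying in a piece of height $a$, add $N-a$ curves parallel to it.
\end{itemize}
Give the new annuli the missing heights, in order. The height is now $0$ along the negative boundaries of $M$ and $N$ along the positive ones, and it increases by exactly one across every curve.

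Walk inside $P_v$ from a negative corner to the central polygon. The height goes from $0$ to $h(v)$, and by Lemma \ref{lem_sides} it increases by one at each chord. So there are $h(v)$ chords at this corner. From a positive corner the height decreases from $N$ to $h(v)$, so there are $N-h(v)$ chords. These are the numbers \eqref{formula_chords}, hence $\Sigma$ is isotopic to $\Sigma_h$.

The curves of $\Gamma$ are essential and pairwise non-isotopic, and we added only copies of these curves and of components of $\partial M$. Thus $\Gamma$ consists of the isotopy classes of the essential curves of $\Sigma_h$, each taken once.
\end{proof}

\begin{rem}[Traffic rule]
Orient each edge $e$ with its positive side on the left. Let $s_+e$ and $s_-e$ be the edges following $e$ along its positive and negative boundaries. For $1\le t\le N$, the curves of $\Sigma_h$ between heights $t-1$ and $t$ are the cycles of the permutation
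\begin{equation*}
\sigma_t(e)=\begin{cases}s_-e&\text{if $e$ ends at a vertex of height at least $t$},\\ s_+e&\text{otherwise}.\end{cases}
\end{equation*}
This is the rule found in \cite{Joh13} and \cite{Bar21}. For example, take edges $a,b$ from $u$ to $v$ and edges $c,d$ from $v$ to $u$, with $s_+=(a\,c\,b\,d)$ and $s_-=(a\,d\,b\,c)$. The surface is a torus with two boundaries. We find $\Gamma_v^+=\{ad,bc\}$ and $\Gamma_u^+=\{ac,bd\}$, and each of them cuts the surface into two pairs of pants.
\end{rem}

\section{Recursion for the volumes of moduli spaces:}
\label{section_recursion}

\paragraph{Volumes:}
The positive edge lengths on $R$ with given boundary lengths $L$ form an open polytope $\Met(R,L)$. Its Lebesgue measure is normalized by the lattice $K_R(\Z)$ of integral variations of the edge lengths that fix every boundary length. By definition,
\begin{equation*}
V_{g,n^+,n^-}(L^+|L^-)=\sum_{R}\frac{\vol\Met(R,L)}{\#\Aut(R)},
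\end{equation*}
where $R$ runs over the connected four-valent directed graphs of type $(g,n^+,n^-)$ with labeled boundaries. These graphs have $d=2g-2+n$ vertices. For $d=1$ there is one graph of each type, a figure eight, whose metric is determined by $L$. This gives $V_{0,2,1}=V_{0,1,2}=1$.

\paragraph{Proof of Theorem \ref{thm_recursion}:}
The argument is a continuous form of the classical cut-and-join analysis \cite{GJ97}. Let $d\ge2$, and root $R$ at one of its $2d$ negative corners. Rooted graphs have no automorphisms, so the total volume of their polytopes is $2d\,V_{g,n^+,n^-}(L^+|L^-)$.

Pull the root vertex $v$ apart into two bivalent vertices $p$ and $q$. Each keeps one negative corner of $v$ with its two half-edges, and $p$ keeps the root. The negative boundaries do not change. The permutation $s_+$ is multiplied by a transposition, so either two positive boundaries are joined or one is cut in two.

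Forgetting $p$ and $q$ leaves a four-valent directed metric graph $R'$ with $d-1$ vertices, one of whose components may be a circle. (The other components are the graphs below $\Gamma_v^+$.) Every component contains $p$ or $q$. Conversely, given $R'$ and two such distinct points in the interior of its edges, we recover the rooted graph by identifying them.

On each polytope, take as coordinates the edge lengths of $R'$ and the distances of $p$ and $q$ from the beginnings of their edges. A point alone on a circle needs no coordinate. This change of coordinates is integral with integral inverse. The group $\Aut(R')$ acts freely on the positions of $(p,q)$. So we may integrate over these positions, and then over the moduli space of $R'$. There are three cases.

\begin{enumerate}
\item \emph{Two positive boundaries $i\neq j$ are joined.} Then $R'$ is connected, of type $(g,n^+-1,n^-)$, and the new boundary has length $L_i^++L_j^+$. Let $i$ be the label of the part going from $p$ to $q$. The point $p$ is arbitrary on this boundary, up to finitely many positions, and $q$ lies at distance $L_i^+$ after it. The coordinate of $q$ is $L_i^+$ plus an integral linear form in the other coordinates, so $K_R(\Z)\simeq K_{R'}(\Z)\oplus\Z$. Integration over $p$ gives the factor $L_i^++L_j^+$. We obtain twice the first line of the formula.

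\item \emph{The positive boundary $i$ is cut, and $R'$ is connected.} Then $R'$ has type $(g-1,n^++1,n^-)$. The points $p$ and $q$ move freely on boundaries of lengths $x$ and $L_i^+-x$, which gives the factor $x(L_i^+-x)$. To find the measure in $x$, join these two boundaries by a path in the dual graph of $R'$, which is connected and bipartite. Add $+1$ and $-1$ alternately to the lengths of the edges it crosses. This increases $x$ by one and fixes $L$. Hence $x$ maps $K_R(\Z)$ onto $\Z$, and the measure is $dx$. We obtain twice the third line.

\item \emph{The positive boundary $i$ is cut, and $R'$ is disconnected.} One component contains $p$ and the other contains $q$. In each of them the positive and negative boundaries have equal total length, so the new boundaries have lengths $x_1$ and $x_2$. The polytope and its lattice are products over the two components. If neither is a circle, the points contribute $x_1x_2$, and we obtain twice the fourth line. Otherwise exactly one is a circle, because $d\ge2$. Its length is $L_j^-$, where $j$ labels its negative boundary. The point on the other component contributes $L_i^+-L_j^-$. Since the circle may carry either $p$ or $q$, we obtain twice the second line.
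\end{enumerate}
Adding the contributions and dividing by two proves the theorem. \qed

\paragraph{Piecewise polynomiality:}
\begin{cor}[{\cite[Theorem 1]{Bar21}}]
The function $V_{g,n^+,n^-}$ extends continuously to non-negative lengths. It is a homogeneous polynomial of degree $4g-3+n$ on each cone of a finite polyhedral subdivision.
\end{cor}

\begin{proof}
We use induction on $d$. Each term of the recursion is homogeneous of degree $4g-3+n$. The terms without an integral are piecewise polynomial. They are continuous because the factors $L_i^+-L_j^-$ and $x_1x_2$ vanish on the walls where these terms are cut off. The integral has a continuous integrand, so it is continuous. Subdivide the cone so that the break points of the integrand are linear functions of $L$ in a fixed order. The integral is then polynomial on each part.
\end{proof}

\appendix
\section{Even vertices of arbitrary ribbon graphs:}
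\label{appendix}

The completion argument also works without a global direction.

\begin{thm}
Let $v$ be a vertex of even degree in a connected ribbon graph $R$, and assume that $R$ is not a dirigible graph with one vertex. There are exactly two admissible primitive multi-curves for which the piece $Q$ containing $v$ has the following properties:
\begin{itemize}
\item $Q$ contains no other vertex.
\item Every curve bounds $Q$.
\item $Q$ has a direction in which all boundaries created by the cut are negative.
\end{itemize}
\end{thm}

\begin{proof}
Choose one of the two ways to give alternating signs to the corners of $P_v$. We show that exactly one solution has a direction inducing these signs. Let $\Sigma$ be the system with no chord at the positive corners of $P_v$, two chords at its negative corners, and one chord at every corner of the other polygons.

\emph{Existence.} The system $\Sigma$ cuts each arc $e^*$ into two outer segments and a middle one. In each region of a polygon, the door segments are all outer or all middle. So each piece is outer or middle, and each curve separates an outer piece from a middle one. The piece $Q$ containing $v$ is outer, and all other vertices lie in middle pieces. Each door segment of $Q$ joins $\partial M$ to a curve. We can thus direct $Q$ by making its boundaries in $\partial M$ positive and the curves negative, and this induces the chosen signs.

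The other outer pieces are collars of components of $\partial M$. Erase the curves bounding them. Every remaining curve is a negative boundary of $Q$. Then erase one boundary curve of each empty middle piece, which only adds collars to negative boundaries of $Q$. No empty piece is left, and we have a solution.

\emph{Uniqueness.} Given a solution, double each curve that has $Q$ on both sides. Add two curves parallel to each negative boundary of $Q$ lying in $\partial M$, and one curve parallel to each component of $\partial M$ not in $Q$. Call $Q$ and the new collars of $\partial M$ outer, and all other pieces middle. Then every curve separates an outer piece from a middle one, $\partial M$ lies in outer pieces, and each door segment of an outer piece joins $\partial M$ to a curve. So each arc $e^*$ is crossed exactly twice.

A vertex other than $v$ lies in a middle piece, so there is one chord at each of its corners. The positive boundaries of $Q$ lie in $\partial M$, so there is no chord at the positive corners of $P_v$, and there are two at the negative ones. The enlarged system is therefore $\Sigma$, and the solution consists of the isotopy classes of its essential curves.

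Finally, suppose that the two choices of signs give the same multi-curve. By Remark \ref{rem_definitions}, $Q$ then has two opposite directions, both negative on all boundaries created by the cut. So the multi-curve is empty and $R$ is dirigible with one vertex, which we excluded.
\end{proof}

\end{document}
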